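\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{Large deviations for the periodogram of stationary Gaussian fields and the shape of the observation window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the van Hove sequences of windows along which the periodogram of every stationary Gaussian vector field on $\Z^d$ with continuous spectral density satisfies a large deviation principle. They are those in which the number of occurrences of each finite pattern converges. The rate function combines an Itakura--Saito divergence with the cost of profiles localized at the boundary, and it need not be convex. For smooth star-shaped planar domains, the principle holds along a set of dilations of density one, with a rate function that does not depend on the domain. For lattice balls in dimension $d\ge2$ it can fail, and discarding a set of radii of density zero restores it for all fields exactly when $d\le3$.
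\end{abstract}

\section{Introduction}

Let $X=\{X_t\}_{t\in\Z^d}$ be a centered stationary Gaussian field with values in $\R^p$ and continuous spectral density $f$, so that
\[
\Ex[X_sX_t^\top]=\int_{\T^d}e^{\mathrm{i}(s-t)\cdot\theta}f(\theta)\,d\theta .
\]
Here $d\theta$ is the normalized Lebesgue measure of the torus, and the matrices $f(\theta)$ may be singular. The field is observed in finite windows $\Lambda_n\subset\Z^d$ of volume $N=N_n:=|\Lambda_n|$. We always assume that they form a \textit{van Hove sequence}: $|\Lambda_n\triangle(\Lambda_n+h)|=o(N)$ for each $h\in\Z^d$. For $u\in\ell^2:=\ell^2(\Z^d;\R^p)$, put $\hat u(\theta):=\sum_tu_te^{-\mathrm{i}t\cdot\theta}$ and let $[u]$ be the matrix measure $\hat u(\theta)\hat u(\theta)^\dagger d\theta$. The \textit{periodogram} is
\[
\mu_n:=\frac1N\,[\one_{\Lambda_n}X].
\]
Its Fourier coefficients are the sample covariances, and the Yule--Walker and Whittle estimators are functions of it. It takes values in the space $\mathcal M$ of finite positive-semidefinite $p\times p$ matrix measures on $\T^d$ with $\mu(-E)=\overline{\mu(E)}$, which we endow with the weak topology. We say that $\mu_n$ satisfies a \textit{large deviation principle} with the lower semicontinuous \textit{rate function} $I$ if, for all open $\mathcal G$ and closed $\mathcal F$,
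\[
\liminf_{n\uparrow\infty}\frac1N\ln\prob[\mu_n\in\mathcal G]\ge-\inf_{\mathcal G}I,
\qquad
\limsup_{n\uparrow\infty}\frac1N\ln\prob[\mu_n\in\mathcal F]\le-\inf_{\mathcal F}I .
\]

Large deviations of the empirical process of a stationary Gaussian sequence go back to Donsker and Varadhan \cite{DV}, and were extended to fields in \cite{SZ,FM}. These results do not apply to sample covariances, which are unbounded observables with only exponential tails. Bryc and Dembo \cite{BD} treated sums of squares, as well as the vector of sample covariances of an i.i.d.\ sequence. For a single Toeplitz quadratic form of a scalar sequence, Bercu, Gamboa, and Rouault \cite{BGR} reduced the problem to the extreme eigenvalues of a product of two Toeplitz matrices. Bercu, Bony, and Bruneau \cite{BBB} completed this analysis for continuous symbols by identifying the limits of those eigenvalues. Functional principles are available for families of forms that are diagonal in a common basis \cite{BGR,GRZ}, but Toeplitz forms are not such a family. Djellout, Guillin, and Wu \cite{DGW} obtained moderate deviations for the whole periodogram of a sequence, and remarked that the large deviation results concern only its marginals. We know of no large deviation principle for the periodogram of a correlated field, nor for general Toeplitz forms when $d\ge2$.

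In this paper we solve this problem in every dimension. The new difficulty for $d\ge2$ is geometric. A Gaussian field can store an energy of order $N$ in a bounded region at a cost of order $N$. Hence a corner of the window, or even one protruding site, can change the rate function. We find the exact condition on the windows under which a large deviation principle holds, and we compute the rate function. For lattice balls the condition turns out to be a question about sums of squares.

Several ingredients have a history. Limits of shifted windows are the basic tool of the finite section method \cite{RRS}, and counts of local patterns go back to Hanf \cite{Hanf}. Our decomposition into distant profiles is a form of concentration-compactness \cite{Lions,MV}. The subspaces of Lemma \ref{lem:sub} come from the trace argument of H.~J.~Landau \cite{Landau}. Ma\"ida, Najim, and P\'ech\'e \cite{MNP} showed that outliers below the largest one affect vector-valued deviations and destroy convexity, and Section \ref{sec:conv} exploits this mechanism.

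Section \ref{sec:main} states the general results, and Section \ref{sec:curved} specializes them to curved windows. The large deviation principle is proved in Section \ref{sec:ldp}, its converse in Section \ref{sec:conv}, and the results on curved windows in Section \ref{sec:geo}. Three technical lemmas are verified in the appendices.

\subsection{Main results}\label{sec:main}

A \textit{pattern} is a pair $(B,P)$ of finite sets $P\subseteq B\subset\Z^d$. It \textit{occurs} at the site $t$ if $(\Lambda_n-t)\cap B=P$, and $c_n(B,P)$ denotes the number of such sites.

\begin{definition}
The windows are \emph{regular} if, for every pattern, $c_n(B,P)$ has a limit $c(B,P)$ in $\{0,1,\ldots,\infty\}$. In that case the \emph{multiplicity} of a set $H\subseteq\Z^d$ is
\[
m(H):=\min_{B\ \mathrm{finite}}c(B,H\cap B).
\]
A finite list $H_1,\ldots,H_k$ is \emph{admissible} if, for every $H$, at most $m(H)$ of its entries are translates of $H$.
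\end{definition}

By a diagonal argument, every van Hove sequence has a regular subsequence. We always have $m(\emptyset)=m(\Z^d)=\infty$.

A \textit{symbol} is a continuous Hermitian matrix function $g$ on $\T^d$ with $g(-\theta)=\overline{g(\theta)}$. We write $\langle g,\mu\rangle:=\int\tr(g\,d\mu)$, and scalars stand for multiples of the identity matrix. Let $\mathsf L(g)$ be the operator on $\ell^2$ that multiplies Fourier transforms by $g$, and let $\mathsf T_H(g):=\one_H\mathsf L(g)\one_H$. Then $\langle g,[u]\rangle=\langle u,\mathsf L(g)u\rangle$. With $a:=f^{1/2}$, the \textit{profile} of $\psi\in\ell^2$ in $H$ is
\[
\pi_H(\psi):=[\one_H\mathsf L(a)\psi]\in\mathcal M .
\]
For regular windows, let $\mathcal P$ be the closure in $\mathcal M$ of
\[
\Big\{\sum_{i=1}^k\pi_{H_i}(\psi_i)~:~H_1,\ldots,H_k\text{ admissible},~\sum_{i=1}^k\|\psi_i\|^2\le1\Big\}.
\]
This set is compact, since its elements have bounded mass. The cost of a deviation in the bulk is the Itakura--Saito divergence
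\[
J(\nu):=\frac12\tr\nu(\T^d)-\frac p2-\frac12\int_{\T^d}\ln\det\nu_{\rm ac}(\theta)\,d\theta\in[0,\infty],
\]
where $\nu_{\rm ac}$ is the density of the absolutely continuous part of $\nu\in\mathcal M$. The following standard fact is checked in Appendix \ref{app:J}.

\begin{lemma}\label{lem:J}
The function $J$ is convex and has compact level sets.
\end{lemma}

Our rate function adds the two costs:
\begin{equation}\label{eq:I}
I(\mu):=\inf\Big\{J(\nu)+\frac x2~:~\nu\in\mathcal M,~x\ge0,~\sigma\in\mathcal P,~\mu=a\nu a+x\sigma\Big\}.
\end{equation}
The map $(\nu,x,\sigma)\mapsto a\nu a+x\sigma$ is continuous. Therefore $I$ has compact level sets, and the infimum is attained when it is finite.

\begin{theorem}\label{thm:main}
Let $\{\Lambda_n\}$ be a van Hove sequence in $\Z^d$.
\begin{enumerate}
\item If the windows are regular, then for every $p$ and every continuous spectral density $f$ the periodogram satisfies a large deviation principle with the rate function \eqref{eq:I}.
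\item If they are not regular, there is a finitely dependent vector field with positive-definite spectral density whose periodogram satisfies no large deviation principle.
\item For regular windows, $I$ is convex for all fields if and only if $m$ takes only the values $0$ and $\infty$.
\end{enumerate}
\end{theorem}

By contraction, part 1 gives joint large deviation principles for the sample covariances and for all continuous functions of them. In the convex cases the rate function is a Legendre transform. For a symbol $g$, set
\[
\beta_H(g):=\sup_{\|\psi\|\le1}\langle g,\pi_H(\psi)\rangle,
\qquad
\beta(g):=\sup_{H:\,m(H)\ge1}\beta_H(g).
\]
The number $\beta_H(g)$ is the positive part of the top of the spectrum of $\mathsf T_H(f)\mathsf T_H(g)$. If $\beta(g)<1/2$, then $\beta_{\Z^d}(g)<1/2$, so that $1-2aga\succ0$, and we can define
\[
\varphi(g):=-\frac12\int_{\T^d}\ln\det(1-2aga)\,d\theta .
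\]

\begin{theorem}\label{thm:dual}
Assume that the windows are regular.
\begin{enumerate}
\item For each symbol $g$ we have $\beta_{\Lambda_n}(g)\to\beta(g)$. The Toeplitz form $N^{-1}\langle X,\mathsf T_{\Lambda_n}(g)X\rangle$ satisfies a large deviation principle with the rate function
\[
w\mapsto\sup\big\{\lambda w-\varphi(\lambda g):\lambda\in\R,~\beta(\lambda g)<1/2\big\}.
\]
\item If $m$ takes only the values $0$ and $\infty$, then
\begin{equation}\label{eq:dual}
I(\mu)=\sup\big\{\langle g,\mu\rangle-\varphi(g):\beta(g)<1/2\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

For intervals and $d=p=1$, part 1 is the result of \cite{BGR,BBB}.

\begin{example}
Boxes whose sides all diverge are regular. Indeed, the count of a nonempty pattern on a box factorizes over the coordinates, and each factor is eventually constant or diverges. The nonempty sets of positive multiplicity are the products of $d$ lines or half-lines. The $2^d$ orthants have multiplicity one, and the other products have infinite multiplicity. Thus the periodogram of any field satisfies a large deviation principle in boxes, and for some fields the corners make the rate function non-convex.
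\end{example}

\subsection{Windows with a curved boundary}\label{sec:curved}

Let $d\ge2$. We denote by $I_\circ$ the right-hand side of \eqref{eq:dual} with
\begin{equation}\label{eq:half}
\beta(g)=\sup_{\alpha\in\R^d\setminus\{0\}}\beta_{H_\alpha}(g),
\qquad H_\alpha:=\{t\in\Z^d:\alpha\cdot t\le0\}.
\end{equation}
This convex function depends on the field alone. It is the natural candidate for windows with a smooth boundary, and the next theorem shows to what extent it is the right one.

\begin{theorem}\label{thm:curved}
\begin{enumerate}
\item Let $G:\R^2\to[0,\infty)$ be positively homogeneous of degree one, and positive and $C^2$ off the origin. There is a set $\mathcal R\subset(0,\infty)$ of asymptotic Lebesgue density one with the following property. For every diverging sequence $R_n\in\mathcal R$ and every field, the periodogram in the windows $\{t\in\Z^2:G(t)\le R_n\}$ satisfies a large deviation principle with the rate function $I_\circ$.
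\item Let $\Lambda_n:=\{t\in\Z^d:|t|^2\le n\}$ with $d=2$ or $d=3$. There is a set of integers $n$ of density one along which the periodogram of every field satisfies a large deviation principle with the rate function $I_\circ$. For some fields the principle fails along the full sequence.
\item For the same balls with $d\ge4$, there is a field whose periodogram satisfies a large deviation principle along no set of integers of density one.
\end{enumerate}
\end{theorem}

The counterexamples that we construct in general are vector-valued. In dimensions two to four, the failure already occurs for a very simple scalar field.

\begin{example}
Take the balls of Theorem \ref{thm:curved}, $p=1$, $0<s<1$, and $f(\theta):=|1-se^{\mathrm{i}\theta_1}|^{-2}$. The rows of the field are independent autoregressive sequences. Let $W_n$ be the Toeplitz form with symbol $g:=1/f$, which is a mean of squared residuals. On a row of $\ell$ sites,
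\[
\mathsf T(g)=\mathsf T(f)^{-1}+s^2(e_1e_1^\top+e_\ell e_\ell^\top),
\]
so the largest eigenvalue of $\mathsf T(f)\mathsf T(g)$ is $b_\ell:=(1+s^{\ell+1})/(1-s^2)$. Hence $\beta_{\Lambda_n}(g)=b_{\ell_n}$, where $\ell_n$ is the length of the shortest row of $\Lambda_n$. Apply Theorem \ref{thm:dual} to regular subsequences. Along any sequence on which $\ell_n=\ell$, we find that $W_n$ satisfies a large deviation principle with the rate function
\[
I_\ell(w)=\begin{cases}
+\infty&\text{if }w\le0,\\
\frac12(w-1-\ln w)&\text{if }0<w\le b_\ell/(b_\ell-1),\\
\frac12\big[w/b_\ell+\ln(1-1/b_\ell)\big]&\text{if }w>b_\ell/(b_\ell-1).
\end{cases}
\]
Now $\ell_n=1$ exactly when $n$ is a sum of $d-1$ squares, so for $d=2,3,4$ there is no principle along the full sequence. For $d=4$, the three-square theorem gives the rate function $I_3$ when $n$ has the form $4^i(8j+7)$, and $I_1$ otherwise. Since $\beta_H(g)$ is continuous in $f$ uniformly in $H$, the failure persists for all spectral densities uniformly close to $f$.
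\end{example}

\section{Proof of part 1 of Theorem \ref{thm:main} and of Theorem \ref{thm:dual}}\label{sec:ldp}

Throughout this section the windows are regular. We first identify the deterministic profiles that fit in $\Lambda_n$. We then split the periodogram into independent Wishart matrices and a remainder of dimension $o(N)$, which acts as one such profile. The two large deviation bounds follow from this splitting.

Fix trigonometric polynomials $g_1=1,g_2,\ldots$ that are dense in the unit ball of the space of symbols. The norm $\|\mu\|_*:=\sum_j2^{-j}|\langle g_j,\mu\rangle|$ metrizes $\mathcal M$, and
\begin{equation}\label{eq:lip}
\|[u]-[v]\|_*\le\|u-v\|\,\|u+v\|.
\end{equation}
Distances in $\Z^d$ are taken in the maximum norm, and $B_r:=[-r,r]^d\cap\Z^d$. Subsets of $\Z^d$ converge if their indicators converge pointwise.

\subsection{On boundary profiles}

The next lemma explains the meaning of admissibility. It is proved in Appendix \ref{app:comb}.

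\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item If $c(B,P)=\infty$, then $P=H\cap B$ for some $H$ with $m(H)=\infty$.
\item Suppose that, along a subsequence, the sites $t_n^1,\ldots,t_n^k$ have diverging mutual distances and $\Lambda_n-t_n^i\to H_i$. Then $H_1,\ldots,H_k$ is admissible.
\item Let $H_1,\ldots,H_k$ be admissible and $r\ge1$. For all large $n$ there are sites $t_n^i$ at mutual distances greater than $r$ such that $(\Lambda_n-t_n^i)\cap B_r=H_i\cap B_r$.
\end{enumerate}
\end{lemma}

Set $\mathcal P_n:=\{\pi_{\Lambda_n}(\psi):\|\psi\|\le1\}$.

\begin{proposition}\label{prop:haus}
We have $\operatorname{dist}(\sigma,\mathcal P_n)\to0$ for each $\sigma\in\mathcal P$, and $\sup_{\sigma\in\mathcal P_n}\operatorname{dist}(\sigma,\mathcal P)\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:lip}, a small uniform change of $a$ moves $\mathcal P$ and all the $\mathcal P_n$ by a uniformly small amount. So we may assume that $a$ is a trigonometric polynomial. As the masses are bounded, it suffices to match, up to an arbitrarily small error, the pairings with finitely many $g_j$. Let $r$ bound the range of $\mathsf L(a)$ and of these $\mathsf L(g_j)$. The number $\langle g_j,\pi_H(\psi)\rangle$ then has three properties:
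\begin{itemize}
\item it is invariant under joint translations of $H$ and $\psi$;
\item it depends on $H$ only within distance $r$ of the support of $\psi$;
\item it is additive over functions $\psi$ whose supports are at distances greater than $3r$.
\end{itemize}

For the first claim, we may take $\sigma=\sum_i\pi_{H_i}(\psi_i)$ with an admissible list and with all $\psi_i$ supported in some $B_R$. Apply part 3 of Lemma \ref{lem:comb} with radius $2R+3r$. The function $\psi:=\sum_i\psi_i(\cdot-t_n^i)$ has norm at most one, and $\pi_{\Lambda_n}(\psi)$ has the same pairings as $\sigma$.

For the second claim, take $\|\psi_n\|\le1$. It is enough to approximate $\pi_{\Lambda_n}(\psi_n)$ along a subsequence of any given subsequence. Tile $\Z^d$ by cubes of side $L>4r$. Call \textit{core} of a cube $C$ the set of sites $t$ with $t+B_{2r}\subseteq C$. By averaging over the $L^d$ shifts of the tiling, we find one for which the part of $\psi_n$ outside the cores has squared norm at most $4dr/L$. Deleting this part costs $O(L^{-1/2})$ by \eqref{eq:lip}, uniformly in $n$. The pairings are now sums over the finitely many cubes that meet $\Lambda_n$, and each term depends on the window only through its pattern in that cube.

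Call a cube \textit{common} if its pattern has $c=\infty$, and \textit{rare} otherwise. By part 1 of Lemma \ref{lem:comb}, the piece of $\psi_n$ in each common cube can be moved to a separate entry $H$ with $m(H)=\infty$ without changing its pairings.

The number of rare cubes is bounded in $n$, because there are finitely many patterns on a cube of side $L$. Pass to a subsequence on which this number is constant and each relative position of two rare cubes is constant or diverges. The rare cubes then form rigid groups at diverging distances. Pick a site $t_n^i$ at a fixed position in the $i$th group, and extract again so that $\Lambda_n-t_n^i\to H_i$. These sets form an admissible list by part 2 of Lemma \ref{lem:comb}. For large $n$, the sum of the pieces in the $i$th group can be moved to $H_i$ without changing its pairings.

Adding entries of infinite multiplicity preserves admissibility, and the squared norms of all the pieces sum to at most one. We have thus produced an element of $\mathcal P$ with the required pairings, up to $O(L^{-1/2})$. Since $L$ is arbitrary, the claim follows.
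\end{proof}

The covariance matrix of the observed field is $\Sigma_n:=\mathsf T_{\Lambda_n}(f)$. We may therefore write $\one_{\Lambda_n}X=\Sigma_n^{1/2}\xi$, with $\xi$ a standard Gaussian vector in $\ell^2(\Lambda_n;\R^p)$. The polar decomposition of $\one_{\Lambda_n}\mathsf L(a)$ shows that
\begin{equation}\label{eq:polar}
\mathcal P_n=\big\{[\Sigma_n^{1/2}z]:z\in\ell^2(\Lambda_n;\R^p),~\|z\|\le1\big\}.
\end{equation}

\subsection{The bulk of the periodogram}

Given an integer $K$, cut $\T^d=[-\pi,\pi)^d$ into $(2K)^d$ cubes $\omega$ of side $\pi/K$, with centers $\theta_\omega$ and normalized volume $|\omega|$. Up to null sets, these cells come in pairs $\omega\ne-\omega$. Let $\mathsf F_\omega$ be the orthogonal projection of $\ell^2(\Z^d;\C)$ onto the functions whose Fourier transform is supported in $\omega$. The following lemma is proved in Appendix \ref{app:sub}.

\begin{lemma}\label{lem:sub}
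Fix $K$ and vectors $z_n\in\ell^2(\Lambda_n;\R^p)$. There are mutually orthogonal subspaces $V_{n,\omega}$ of $\ell^2(\Lambda_n;\C)$, orthogonal to the $p$ components of $z_n$, such that
\[
V_{n,-\omega}=\overline{V_{n,\omega}},
\qquad \frac{\dim V_{n,\omega}}N\to|\omega|,
\qquad \big\|(1-\mathsf F_\omega)|_{V_{n,\omega}}\big\|\to0 .
\]
\end{lemma}

Let $\Pi_\omega$ be the orthogonal projection onto $V_{n,\omega}$. The projection $\Pi:=\sum_\omega\Pi_\omega\otimes1$ of $\ell^2(\Lambda_n;\C)\otimes\C^p$ is real, and its kernel has dimension $o(N)$. Choose orthonormal bases $\{e_{\omega,i}\}_i$ of $V_{n,\omega}$ with $e_{-\omega,i}=\overline{e_{\omega,i}}$, and set
\[
\zeta_{\omega,i}:=\sum_t\overline{e_{\omega,i}(t)}\,\xi_t,
\qquad h_\omega:=\frac1{N|\omega|}\sum_i\zeta_{\omega,i}\zeta_{\omega,i}^\dagger,
\qquad \eta:=(1-\Pi)\xi,
\qquad x_n:=\frac{\|\eta\|^2}N .
\]
Let $\nu_n\in\mathcal M$ be the \textit{step measure} with density $h_\omega$ on each cell $\omega$.

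Select one cell from each pair. The corresponding $\zeta_{\omega,i}$ are independent standard complex Gaussian vectors in $\C^p$, and they are independent of $\eta$. The cumulant generating function of $\zeta\zeta^\dagger$ is $q\mapsto-\ln\det(1-q)$ for $q\prec1$, and its Legendre transform is $h\mapsto\tr h-p-\ln\det h$. By Cram\'er's theorem (see \cite{DZ}, Corollary 6.1.6), $\nu_n$ therefore satisfies a large deviation principle with the rate function $J$ in the finite-dimensional cone of step measures.

On this cone $J$ is continuous with values in $[0,\infty]$, so $\prob[J(\nu_n)\ge y]\le e^{-Ny+o(N)}$ for each $y\ge0$. The same bound holds for $x_n/2$, since $Nx_n$ is chi-squared with $o(N)$ degrees of freedom. By independence and a finite subdivision of $[0,y]$, we get
\begin{equation}\label{eq:tail}
\limsup_{n\uparrow\infty}\frac1N\ln\prob\Big[J(\nu_n)+\frac{x_n}2\ge y\Big]\le-y .
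\end{equation}

\begin{proposition}\label{prop:split}
Given $\epsilon>0$, for every large $K$ and then for all large $n$, we have for all $\xi$
\[
\Big\|\mu_n-a\nu_na-\frac1N[\Sigma_n^{1/2}\eta]\Big\|_*\le\epsilon\,\frac{\|\xi\|^2}N .
\]
\end{proposition}

\begin{proof}
For a continuous matrix function $g$, put $\mathsf D(g):=\sum_\omega\Pi_\omega\otimes g(\theta_\omega)$. Then $\mathsf D(gg')=\mathsf D(g)\mathsf D(g')$ and $\mathsf D(1)=\Pi$. Write $\mathsf A\simeq\mathsf B$ if $\lim_{K}\limsup_n\|\mathsf A-\mathsf B\|=0$.

Let $g_K$ be the step function equal to $g(\theta_\omega)$ on $\omega$. Lemma \ref{lem:sub} gives $\|\mathsf L(g_K)\Pi-\mathsf D(g)\|\to0$ for fixed $K$. Since $g_K\to g$ uniformly and $\one_{\Lambda_n}\Pi=\Pi$, we obtain
\[
\mathsf T_{\Lambda_n}(g)\Pi\simeq\mathsf D(g).
\]
This relation passes to sums and products, because $\mathsf D(g)=\Pi\mathsf D(g)$. Approximating the square root uniformly by polynomials on $[0,\|f\|_\infty]$, we also get $\Sigma_n^{1/2}\Pi\simeq\mathsf D(a)$.

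Now let $g$ be a symbol and $\mathsf Q:=\Sigma_n^{1/2}\mathsf T_{\Lambda_n}(g)\Sigma_n^{1/2}$. Then $\mathsf Q\Pi\simeq\mathsf D(aga)$. As $\mathsf Q$ is self-adjoint, it follows that
\[
\mathsf Q\simeq\mathsf D(aga)+(1-\Pi)\mathsf Q(1-\Pi).
\]
The quadratic forms of these three operators at $\xi$ are, respectively,
\[
N\langle g,\mu_n\rangle,
\qquad N\sum_\omega|\omega|\tr\big[(aga)(\theta_\omega)h_\omega\big],
\qquad \big\langle g,[\Sigma_n^{1/2}\eta]\big\rangle .
\]
The second one differs from $N\langle g,a\nu_na\rangle$ by at most $\|aga-(aga)_K\|_\infty\|\xi\|^2$. This controls any finite number of terms of the series that defines $\|\cdot\|_*$. The rest of the series is small, since each of the three measures in the statement has trace mass at most $\|f\|_\infty\|\xi\|^2/N$.
\end{proof}

\subsection{The upper large deviation bound}

Let $\mathcal F$ be closed and $0\le y<\inf_{\mathcal F}I$; if there is no such $y$, the bound is trivial. The compact set $\{I\le y\}$ does not meet $\mathcal F$. Hence $I>y$ at all points within some distance $\delta>0$ of $\mathcal F$.

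By the Chernoff bound, there is $M$ such that $\prob[\|\xi\|^2>MN]\le e^{-Ny}$ for all $n$. Apply Proposition \ref{prop:split} with $z_n=0$ and $\epsilon=\delta/(2M)$. By \eqref{eq:polar}, the measure $N^{-1}[\Sigma_n^{1/2}\eta]$ belongs to $x_n\mathcal P_n$. On the event $\|\xi\|^2\le MN$ we have $x_n\le M$. So, by Proposition \ref{prop:haus}, for large $n$ the periodogram lies on this event within $\delta$ of $a\nu_na+x_n\sigma$ for some $\sigma\in\mathcal P$. If moreover $\mu_n\in\mathcal F$, then
\[
J(\nu_n)+\frac{x_n}2\ge I(a\nu_na+x_n\sigma)>y .
\]
Bound \eqref{eq:tail} now gives $\limsup_nN^{-1}\ln\prob[\mu_n\in\mathcal F]\le-y$. The upper bound follows as $y$ increases to $\inf_{\mathcal F}I$.

\subsection{The lower large deviation bound}

Fix $\mu=a\nu a+x\sigma$ with $I(\mu)=J(\nu)+x/2<\infty$, and let $0<\epsilon<1$. By Proposition \ref{prop:haus} and \eqref{eq:polar}, there are $z_n$ with $\|z_n\|^2\le x$ and $[\Sigma_n^{1/2}z_n]\to x\sigma$. We use these vectors in Lemma \ref{lem:sub}, so that $\Pi z_n=0$.

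Convolve $\nu$ with a continuous even probability kernel concentrated near the origin, and then average over the cells. Neither operation increases $J$, because they preserve the mass and $\ln\det$ is increasing and concave. Thus, for all large $K$, there is a step measure $\nu^K$ such that
\[
J(\nu^K)\le J(\nu),\qquad \nu^K(\T^d)=\nu(\T^d),\qquad \|a\nu^Ka-a\nu a\|_*<\epsilon .
\]
Fix such a $K$ for which Proposition \ref{prop:split} also applies, and consider the event
\[
E_n:=\Big\{\|a\nu_na-a\nu a\|_*<\epsilon,~~\tr\nu_n(\T^d)<\tr\nu(\T^d)+1,~~\|\eta-\sqrt Nz_n\|\le\epsilon\sqrt N\Big\}.
\]
On $E_n$, the ratio $\|\xi\|^2/N=\tr\nu_n(\T^d)+x_n$ is bounded by a constant that depends only on $\nu$ and $x$. Proposition \ref{prop:split} and \eqref{eq:lip} then give $\|\mu_n-\mu\|_*\le C\epsilon$ on $E_n$ for large $n$, with $C$ independent of $\epsilon$.

The two conditions on $\nu_n$ define a neighborhood of $\nu^K$, so their joint probability is at least $e^{-NJ(\nu)-o(N)}$. The vector $\eta$ is standard Gaussian in the real kernel of $\Pi$, which contains $z_n$. Shifting $\eta$ and using the symmetry of the ball, we get
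\[
\prob\big[\|\eta-\sqrt Nz_n\|\le\epsilon\sqrt N\big]\ge e^{-N\|z_n\|^2/2}\,\prob\big[\|\eta\|\le\epsilon\sqrt N\big].
\]
The last probability tends to one, since $\Ex\|\eta\|^2=o(N)$. By independence,
\[
\liminf_{n\uparrow\infty}\frac1N\ln\prob\big[\|\mu_n-\mu\|_*\le C\epsilon\big]\ge-J(\nu)-\frac x2=-I(\mu).
\]
This proves the lower bound, and with it part 1 of Theorem \ref{thm:main}.

\subsection{The Legendre transform of the rate function}\label{sec:leg}

We now prove Theorem \ref{thm:dual}. By definition, $\beta(g)=\max_{\sigma\in\mathcal P}\langle g,\sigma\rangle$, so Proposition \ref{prop:haus} yields $\beta_{\Lambda_n}(g)\to\beta(g)$. The Legendre transform of \eqref{eq:I} is
\[
I^*(g)=\sup_{\nu\in\mathcal M}\big\{\langle aga,\nu\rangle-J(\nu)\big\}+\sup_{x\ge0}x\Big(\beta(g)-\frac12\Big).
\]
It is infinite if $\beta(g)>1/2$. If $\beta(g)<1/2$, pointwise maximization selects $\nu=(1-2aga)^{-1}d\theta$ and gives $I^*(g)=\varphi(g)$. Symbols with $\beta(g)=1/2$ can be omitted from a second Legendre transform. Indeed, for $0<s<1$ they satisfy $\beta(sg)<1/2$ and $I^*(sg)\le sI^*(g)$.

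Suppose that $m$ takes only the values $0$ and $\infty$. Admissible lists can then be concatenated, so $\mathcal P$ is convex. Hence $\{(x,x\sigma):x\ge0,\,\sigma\in\mathcal P\}$ is a convex cone, and $I$ is convex. Convex duality (see \cite{DZ}, Lemma 4.5.8) gives \eqref{eq:dual}.

For arbitrary $m$, the contraction principle shows that $\langle g,\mu_n\rangle$ has the lower semicontinuous rate function
\[
w\mapsto\inf\Big\{J(\nu)+\frac x2:\nu\in\mathcal M,~x\ge0,~y\in\langle g,\mathcal P\rangle,~\langle aga,\nu\rangle+xy=w\Big\}.
\]
The set $\langle g,\mathcal P\rangle$ is an interval, because $\mathcal P$ is star-shaped about the origin. So this function is convex. Its Legendre transform is $\lambda\mapsto I^*(\lambda g)$, and duality proves part 1.

\section{Proof of parts 2 and 3 of Theorem \ref{thm:main}}\label{sec:conv}

Fix a pattern $(B,P)$ with $P\ne\emptyset$ and an integer $k\ge1$. We construct a field that detects whether $c_n(B,P)\ge k$.

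Put $\gamma_b:=|B|+1$ for $b\in P$ and $\gamma_b:=-1$ for $b\in B\setminus P$. Let $Z_t$ and $Z_t^b$, with $t\in\Z^d$ and $b\in B$, be independent standard Gaussian vectors in $\R^k$. Define a field with $p=k|B|$ components by
\[
X_t:=(X_t^b)_{b\in B},\qquad X_t^b:=\gamma_bZ_{t-b}+Z_t^b .
\]
It is stationary and finitely dependent, and $f\succeq1$. For $s\in\Z^d$, set
\[
A_s:=(\Lambda_n-s)\cap B,\qquad Y_s:=\sum_{b\in A_s}X_{s+b}^b,\qquad W_n:=\frac1N\sum_sY_sY_s^\top .
\]
The entries of $W_n$ are finite sums of sample covariances, so $W_n=W(\mu_n)$ for a continuous linear map $W$. The vectors $Y_s$ are independent, and $Y_s$ has covariance $v(A_s)$ times the identity, where
\[
v(A):=\Big(\sum_{b\in A}\gamma_b\Big)^2+|A| .
\]
Let $\Gamma:=(|B|+1)|P|$. For $A\ne P$, the sum of the $\gamma_b$ over $A$ lies in $[-|B|,\Gamma-1]$. Therefore $v(A)\le(\Gamma-1)^2+|B|<\Gamma^2$, whereas $v_*:=v(P)>\Gamma^2$. Put $\kappa:=\Gamma^{-2}-v_*^{-1}>0$.

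Suppose that $c_n(B,P)\le k-1$, and let $W_n'$ be the part of $W_n$ that comes from the sites with $A_s\ne P$. Then $W_n-W_n'$ has rank less than $k$. For $x>1$, the inequality $W_n\succ x-1$ thus forces $\tr W_n'\ge x-1$. It follows that
\[
\frac1N\sum_{s:\,A_s\ne\emptyset}\frac{|Y_s|^2}{v(A_s)}\ge\frac{\tr W_n}{v_*}+\kappa\tr W_n'\ge(x-1)\Big(\frac k{v_*}+\kappa\Big).
\]
The sum is chi-squared with at most $k|B|N$ degrees of freedom. For $0<\tau<1$, the probability of this event is therefore at most
\[
(1-\tau)^{-k|B|N/2}\exp\Big\{-\frac{\tau N}2(x-1)\Big(\frac k{v_*}+\kappa\Big)\Big\}.
\]
Choose $\tau$ with $\tau(k/v_*+\kappa)>k/v_*$, and then fix $x$ large. With $\rho:=kx/(2v_*)$, we obtain
\begin{equation}\label{eq:few}
\prob[W_n\succ x-1]\le e^{-N(\rho+1)}\qquad\text{if }c_n(B,P)\le k-1 .
\end{equation}

If instead there are $k$ occurrences $s_1,\ldots,s_k$, we can require that $|Y_{s_i}-\sqrt{xN}e_i|\le1$ for each $i$. This gives
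\begin{equation}\label{eq:many}
\prob[W_n\succeq x-\tfrac12]\ge e^{-N\rho-o(N)}\qquad\text{if }c_n(B,P)\ge k .
\end{equation}
With a single occurrence $s$, we can require that $|Y_s-\sqrt{kxN}e_i|\le1$ for one given $i$. This gives
\begin{equation}\label{eq:single}
\prob[W_n\succeq kx\,e_ie_i^\top-\tfrac12]\ge e^{-N\rho-o(N)}\qquad\text{if }c_n(B,P)\ge1 .
\end{equation}

Assume that the windows are not regular. Then there are a pattern, necessarily with $P\ne\emptyset$, and an integer $k$ such that each of the cases \eqref{eq:few} and \eqref{eq:many} holds infinitely often. If a large deviation principle held with some rate function $I$, its lower bound and \eqref{eq:few} would give
\begin{equation}\label{eq:open}
I(\mu)\ge\rho+1\qquad\text{whenever }W(\mu)\succ x-1 .
\end{equation}
Its upper bound and \eqref{eq:many} would give $\inf\{I(\mu):W(\mu)\succeq x-\frac12\}\le\rho$. This contradiction proves part 2.

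Assume now that the windows are regular and that $0<m(H)<\infty$ for some $H$. Then some pattern has $0<c(B,P)<\infty$, and we take $k:=c(B,P)+1$. Bound \eqref{eq:open} holds again. By \eqref{eq:single}, for each $i\le k$ there is $\mu^i$ with
\[
I(\mu^i)\le\rho,\qquad W(\mu^i)\succeq kx\,e_ie_i^\top-\tfrac12 .
\]
The average $\mu$ of these $k$ measures has $W(\mu)\succeq x-\frac12$, so $I(\mu)\ge\rho+1$. Hence $I$ is not convex. The opposite implication of part 3 was shown in Section \ref{sec:leg}.

\section{Proof of Theorem \ref{thm:curved}}\label{sec:geo}

All the windows in the theorem have the form $\{t:G(t)\le R\}$, with $G(t)=|t|$ for balls, and they form van Hove sequences as $R\uparrow\infty$. Call a pattern \textit{flat} if $P=\{b\in B:\alpha\cdot b<c\}$ for some $\alpha\in\R^d$ and $c\in\R$. Since $d\ge2$, we may perturb $\alpha$ and $c$ so that $\alpha\cdot\Z^d$ is dense in $\R$ and $|\alpha\cdot b-c|\ge2\epsilon$ on $B$ for some $\epsilon>0$.

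\begin{lemma}\label{lem:flat}
The number of occurrences of a flat pattern diverges as $R\uparrow\infty$. If, along a sequence of windows, each non-flat pattern eventually does not occur, then every periodogram satisfies a large deviation principle with the rate function $I_\circ$.
\end{lemma}

\begin{proof}
Let $x$ maximize $\alpha\cdot x$ on $\{G\le1\}$. Then $\nabla G(x)=\lambda\alpha$ with $\lambda>0$. By homogeneity,
\[
G(Rx+y)=R+\lambda\,\alpha\cdot y+o(1)
\]
uniformly for bounded $y$. Fix an integer $j$. By density of $\alpha\cdot\Z^d$ and compactness, there is $C$ such that, for every $R$, at least $j$ lattice sites $t$ satisfy $|t-Rx|\le C$ and $|\alpha\cdot(t-Rx)+c|<\epsilon$. For large $R$ the pattern occurs at all of these sites. This proves the first claim.

Under the hypothesis of the second claim the windows are regular. Moreover, $m(H)=\infty$ if all the patterns $(B,H\cap B)$ are flat, and $m(H)=0$ otherwise. So \eqref{eq:dual} holds, and it remains to check \eqref{eq:half}. Each $H_\alpha$ has infinite multiplicity. Conversely, each flat pattern occurs in some $H_\alpha$, so any $H$ with $m(H)=\infty$ is a limit of translates of such sets. The number $\beta_H(g)$ is translation invariant and lower semicontinuous in $H$, and \eqref{eq:half} follows.
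\end{proof}

There are countably many patterns. Given countably many sets of density zero, there is a set of density zero that contains each of them up to a bounded part. For the positive statements of the theorem, it is therefore enough to show that each non-flat pattern occurs only for a set of parameters of density zero.

Fix a non-flat pattern. The convex hulls of $P$ and $B\setminus P$ intersect. Hence there are a set $S\subseteq B$ with at least two points and nonzero weights $w_b$, $b\in S$, which are negative on $P$, positive off $P$, and annihilate affine functions. Suppose that $\Phi:B\to\R$ is nonpositive on $P$ and positive off $P$. For every affine function $\ell$ we have $\sum_S|w_b||\Phi(b)|=\sum_Sw_b(\Phi-\ell)(b)$, and so
\begin{equation}\label{eq:nonflat}
\max_S|\Phi|\le C\max_S|\Phi-\ell| .
\end{equation}
From here on, $C$ denotes constants that depend only on the pattern and on $G$.

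\paragraph{Planar domains.}
Let $E$ be the set of $R$ for which the pattern occurs. Consider an occurrence at $t$ with $R\le T$, and put $\Phi(b):=G(t+b)-R$. As $G$ is Lipschitz, $|G(t)-R|\le C$. Thus $|t|\le CT$ for $T\geq1$, and bounded sites $t$ account for a bounded part of $E$.

For large $|t|$, Taylor's formula and \eqref{eq:nonflat} give $\max_S|\Phi|\le C/|t|$. Consequently, $|\partial_vG(t)|\le C/|t|$ for each difference $v$ of two points of $S$. By Euler's identity, $|\nabla G|$ is bounded away from zero. So either $E$ is bounded, or $S$ lies on a line, whose direction we call $v$.

In the second case, let $q(x):=|x|\,|\partial_v^2G(x)|$. Both $q$ and $\partial_vG$ are continuous and homogeneous of degree zero. Fix $\epsilon>0$, and apply \eqref{eq:nonflat} with the Taylor polynomial of first order along the line. For large $|t|$, this confines $R$ to an interval that depends only on $t$ and has length at most $C(q(t)+\epsilon)/|t|$. Also, $\chi_\epsilon(\partial_vG(t))\ge1/2$ for large $|t|$, where $\chi_\epsilon(y):=\max\{0,1-|y|/\epsilon\}$. Summing over $|t|\le CT$ and passing to the limit in the Riemann sum, we find
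\[
\limsup_{T\uparrow\infty}\frac{|E\cap[0,T]|}T\le C\int_{|x|=1}\big(q(x)+\epsilon\big)\,\chi_\epsilon\big(\partial_vG(x)\big)\,dx .
\]
As $\epsilon\downarrow0$, the last integral tends to the integral of $q$ over $\{\partial_vG=0\}$. This is zero, because the gradient of the $C^1$ function $\partial_vG$ vanishes almost everywhere on its zero set. Part 1 is proved.

\paragraph{Balls in dimensions two and three.}
For an occurrence at $t$, put $\Phi(b):=|t+b|^2-n$. This differs from an affine function by $|b|^2$, so \eqref{eq:nonflat} gives $\max_S|\Phi|\le C$. Fix distinct $b,b'\in S$, and put $v:=b'-b$ and $s:=t+b$. Then $|s|^2=n+O(1)$ and $s\cdot v=O(1)$. Hence
\[
|s|^2|v|^2-(s\cdot v)^2=|v|^2n+O(1).
\]
For $d=2$ the left-hand side is a perfect square. For $d=3$ it equals $|s\times v|^2$, where $s\times v$ belongs to the rank-two lattice $v^\perp\cap\Z^3$. It is then a value of a fixed positive-definite integral binary quadratic form. The values of such a form have density zero, by the theorem of E.~Landau and Bernays \cite{Bernays}. In both cases $n$ lies in a set of density zero, which proves the first assertion of part 2.

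\paragraph{Protruding sites.}
For $1\le j\le d-1$, take $B:=\{0,\pm e_1,\ldots,\pm e_j\}$ and $P:=\{0\}$. This pattern occurs at $t$ exactly when
\[
|t|^2\le n<|t|^2+1-2|t_i|\qquad\text{for all }i\le j .
\]
This means that $t_1=\cdots=t_j=0$ and $|t|^2=n$. So $c_n(B,P)$ is the number of representations of $n$ as a sum of $d-j$ squares.

With $j=d-1$, the count equals $2$ for positive squares and $0$ for non-squares. The balls are therefore not regular, and part 2 of Theorem \ref{thm:main} completes the proof of part 2.

For $d\ge4$, take $j=d-3$. By the three-square theorem, a positive integer is a sum of three squares unless it has the form $4^i(8l+7)$ (see \cite{Serre}, Appendix to Chapter IV). Thus the count is positive for $n\equiv1$ and zero for $n\equiv7\pmod 8$. A set of density one meets both classes infinitely often. The field of Section \ref{sec:conv} built from this pattern with $k=1$ then violates the large deviation principle along every such set. This proves part 3.

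\appendix

\section{Proof of Lemma \ref{lem:J}}\label{app:J}

We claim that
\begin{equation}\label{eq:Jdual}
2J(\nu)=\sup_q\Big\{\langle1-q,\nu\rangle+\int_{\T^d}\ln\det q\,d\theta\Big\},
\end{equation}
where $q$ runs over continuous positive-definite matrix functions. The left-hand side dominates, because $\ln\det q+\ln\det h\le\tr(qh)-p$ for positive matrices.

Conversely, fix $0<\delta<1$. Set $q:=\delta$ on a null set that carries the singular part of $\nu$. Elsewhere, let $q$ be the inverse of $\nu_{\rm ac}$ with its eigenvalues truncated to $[\delta,1/\delta]$. This function is the limit, almost everywhere for $d\theta+\tr\nu$, of continuous functions with eigenvalues in the same interval. By dominated convergence, it may be used in the supremum. Letting $\delta\downarrow0$ and using monotone convergence, we get \eqref{eq:Jdual}.

So $J$ is convex and lower semicontinuous. The choice $q=1/2$ bounds the mass on each level set, and compactness follows.

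\section{Proof of Lemma \ref{lem:comb}}\label{app:comb}

The counts are invariant under translations of the pattern, so $m$ is translation invariant. If $B\subseteq B'$, then $c(B,P)$ is the sum of $c(B',P')$ over the finitely many $P'$ with $P'\cap B=P$. A pattern with infinite count therefore has an extension with infinite count to any larger finite set. Iterating along an exhaustion of $\Z^d$ proves part 1.

In the situation of part 2, suppose that $j$ of the $H_i$ are translates of $H$. Then each pattern $(B,H\cap B)$ eventually occurs at least $j$ times along the subsequence. Hence $m(H)\ge j$.

For part 3, after enlarging $r$ we may assume that entries which are translates of each other are equal. An entry $H$ of finite multiplicity has no nonzero period. Otherwise, one occurrence of a large piece of $H$ would contain arbitrarily many occurrences of any given piece, and $m(H)$ would be infinite.

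Choose $R\ge r$ with the following property: if $H$ and $H'$ are entries of finite multiplicity, $v\in B_r$, and $H'\ne H-v$, then $H'$ and $H-v$ differ within $B_{R-r}$. Suppose that $(B_R,H\cap B_R)$ occurs at $t$ and $(B_R,H'\cap B_R)$ occurs at $t+v$, with $v\in B_r$. Then $H'=H-v$, which forces $H'=H$ and $v=0$. So distinct occurrences of these patterns are automatically at distance greater than $r$. For large $n$ there are at least $m(H)$ occurrences for each $H$, and we can place all the entries of finite multiplicity.

The patterns of the remaining entries have diverging counts. We can therefore place these entries one at a time, at distance greater than $r$ from the sites already chosen.

\section{Proof of Lemma \ref{lem:sub}}\label{app:sub}

The operator $\mathsf K_\omega:=\one_{\Lambda_n}\mathsf F_\omega\one_{\Lambda_n}$ satisfies $0\le\mathsf K_\omega\le1$ and $\tr\mathsf K_\omega=N|\omega|$. Let $\phi_h$ be the Fourier coefficients of $\one_\omega$. The van Hove property, dominated convergence, and Parseval's identity give
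\[
\tr\mathsf K_\omega^2=\sum_h|\phi_h|^2\,|\Lambda_n\cap(\Lambda_n+h)|=N|\omega|+o(N).
\]
Choose $\delta_n\le1/2$ tending to zero so slowly that $\tr(\mathsf K_\omega-\mathsf K_\omega^2)=o(\delta_nN)$ for all $\omega$. Let $U_\omega$ be the spectral subspace of $\mathsf K_\omega$ for the interval $[1-\delta_n,1]$. For $0\le x\le1$ we have
\[
|\one_{[1-\delta_n,1]}(x)-x|\le\frac{x(1-x)}{\delta_n},
\]
so $\dim U_\omega=N|\omega|+o(N)$. Moreover, $U_{-\omega}=\overline{U_\omega}$, and $\|(1-\mathsf F_\omega)u\|^2\le\delta_n\|u\|^2$ for $u\in U_\omega$.

Since the projections $\mathsf F_\omega$ are mutually orthogonal, $|\langle u,u'\rangle|\le2\sqrt{\delta_n}\|u\|\|u'\|$ whenever $u$ and $u'$ belong to different subspaces $U_\omega$. Let $\mathsf S$ be the sum map from the external direct sum of the $U_\omega$ to $\ell^2(\Lambda_n;\C)$. Then $\|\mathsf S^\dagger\mathsf S-1\|\to0$. For large $n$, the map $\mathsf U:=\mathsf S(\mathsf S^\dagger\mathsf S)^{-1/2}$ is thus an isometry, and $\|\mathsf U-\mathsf S\|\to0$. Like $\mathsf S$, it intertwines the involution $(u_\omega)\mapsto(\overline{u_{-\omega}})$ with complex conjugation.

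The subspaces $\mathsf U(U_\omega)$ have all the required properties except orthogonality to $z_n$. We obtain $V_{n,\omega}$ by intersecting them with the orthogonal complement of the components of $z_n$. This lowers each dimension by at most $p$, and it respects conjugation because $z_n$ is real.

\end{document}
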